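\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ucw}{u_{\mathrm{cw}}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}
\title{Families of augmentations and unknotting numbers of 2-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matsuda associated differential graded algebras with a diagram of a surface-knot.
Using continuous families of representations of the knot group,
which can be written as real augmentations of the degree-0 part of these algebras,
we bound the unknotting number of a 2-knot by Stiefel--Whitney classes.
We determine all triples (Nakanishi index, Ma--Qiu index, unknotting number)
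of 2-knots with non-cyclic group, and we show that 2-knots with the same group
can have unknotting numbers $1, 2, \dots, n$.
\end{abstract}

\maketitle

\section{Introduction}

The cord ring of a knot in $\R^3$ is due to Ng, and it was extended to
submanifolds of codimension 2 by Ng and Gadgil \cite{ng}.
For a diagram of a surface-knot, Matsuda \cite{matsuda} wrote down
differential graded algebras generated in degree 0 by pairs of sheets,
and he studied them by counting algebra maps to $\Z/3\Z$.
In this paper we consider families of representations of the knot group,
which can be written as algebra maps to $\R$,
and we apply the topology of these families to a problem on unknotting numbers.

By a {\it 2-knot} we mean a smoothly embedded oriented 2-sphere $F$ in
$S^4 = \R^4 \cup \{\infty\}$. Write $\pi F = \pi_1(S^4 \setminus F)$.
The {\it unknotting number} $u(F)$, also called the stabilization number,
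is the least number of 1-handles that turn $F$ into the boundary of a handlebody
\cite{hk}, \cite{hms}.
The {\it Casson--Whitney number} $\ucw(F)$ is the least number of finger moves
in a generic regular homotopy from $F$ to the unknot \cite{jkrs}.
The group $\pi F$ provides two lower bounds.
The {\it Nakanishi index} $m(F)$ is the least number of generators
of the Alexander module.
The {\it Ma--Qiu index} $a(F)$ is the least number of elements whose
normal closure in $\pi F$ is the commutator subgroup \cite{ma-qiu}.
They satisfy
\begin{equation} \label{chain}
m(F) \leq a(F) \leq u(F);
\end{equation}
see \cite{miyazaki} and \cite[Propositions 2.16 and 5.1]{jkrs}.
The problem we consider is whether there are further relations among
these three numbers, and in particular whether $u(F)$ is bounded
in terms of $a(F)$.

\begin{theorem} \label{main-theorem}
Let $m, a, u$ be integers with $0 \leq m \leq a \leq u$ and $a \geq 1$.
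Then there is a 2-knot $F$ with
$m(F) = m$, $a(F) = a$ and $u(F) = \ucw(F) = u$.
\end{theorem}

The condition $a(F) \geq 1$ says that $\pi F$ is not cyclic.
Hence (\ref{chain}) is the only relation for 2-knots with non-cyclic group.
The remaining case $a(F) = 0$ is the smooth unknotting conjecture,
which we do not treat.

Unlike $m(F)$ and $a(F)$, our lower bound depends on the choice of
the meridian in the group.
Let $M(F)$ be the closed 4-manifold obtained by surgery on $F$,
so that $\pi_1 (M(F)) = \pi F$.

\begin{theorem} \label{same-group}
For every $n \geq 1$, there are 2-knots $F_1, \dots, F_n$ such that
the manifolds $M(F_1), \dots, M(F_n)$ are diffeomorphic,
and $u(F_k) = \ucw(F_k) = k$ for each $k$.
In particular, $F_1, \dots, F_n$ have isomorphic groups.
\end{theorem}

In \S 2 we define a family of augmentations of rank $r$ of a diagram.
It determines a vector bundle of rank $r$ over the parameter space.
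The lower bounds for $a$, $u$ and $\ucw$ above come from
the Stiefel--Whitney classes of this bundle.

\begin{theorem} \label{bound}
Let $V$ be the bundle of a family of augmentations of rank $r \geq 2$
of a diagram of a 2-knot $F$, and let $k \geq 0$. \\
$(1)$ If $w_{r-1}(V)^k \neq 0$, then $u(F) > k$ and $\ucw(F) > k$. \\
$(2)$ If $r = 3$ and $(w_1(V) w_2(V))^k \neq 0$, then $a(F) > k$.
\end{theorem}

Theorem \ref{bound} is proved in \S\S 3--4.
In \S\S 5--6 we construct 2-knots carrying a prescribed bundle.
Theorems \ref{main-theorem} and \ref{same-group} are proved
in \S 7 and \S 8.
The proof of Theorem \ref{bound} (1) shows that $k$ 1-handles cannot even
make the group cyclic. Our values of $u$ therefore stay the same if the
resulting surface is only required to be topologically unknotted.

The closest earlier result is the following recent one of Jab{\l}onowski.

\begin{theorem} \cite[Theorem E]{jablonowski}
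The connected sum $F$ of the 2-twist spins of the torus knots of types
$(2, 3)$, $(2, 5)$ and $(2, 7)$ satisfies $m(F) = a(F) = 1$ and $u(F) \geq 2$.
\end{theorem}

We know of no earlier 2-knot for which $u(F) - a(F)$ was shown to exceed 1.
Jab{\l}onowski's proof rests on Howie's solution \cite{howie} of the
Scott--Wiegold conjecture, which finds a representation killing one given
element by an equivariant degree argument.
A different obstruction to normal generation by one element
is due to Chen and Lodha \cite{chen-lodha}.
Theorem \ref{bound} is in the spirit of Howie's argument,
but it deals with $k$ elements at once.
The use of powers of an Euler class for this purpose is borrowed from the
theory of $C^*$-algebras \cite{villadsen}, \cite{robert-rordam}.
Distinct 2-knots with the same group, obtained by changing the meridian,
appear for example in Suciu's work \cite{suciu}.

Joseph, Klug, Ruppik and Schwartz \cite{jkrs} found 2-knots with
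$u = 1$ and $\ucw = 2$.
Theorem \ref{bound} gives the same bound for $u$ and $\ucw$,
and it does not decide whether their difference can be larger.

\section{Definition}

We write $[g, h] = g h g^{-1} h^{-1}$,
and $\ncl{S}$ for the normal closure of a set $S$.
All 1-handles are compatible with orientations.

Let $S$ be a connected oriented surface embedded in an oriented 4-manifold,
and let $x$ be a meridian of $S$.
An arc with endpoints on $S$ and interior off $S$ is represented by an element
$g$ of the fundamental group of the complement, and every $g$ occurs.
A 1-handle along the arc adds the relation $[g, x] = 1$ to this group
\cite{boyle}.
A finger move along the arc adds the relation $[g x g^{-1}, x] = 1$
\cite{casson}.
See also \cite[Lemmas 2.12 and 2.14]{jkrs}; both statements follow from
van Kampen's theorem applied to a neighborhood of the arc.
The second relation is of the first form, with $g x g^{-1}$ in place of $g$.
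We use the following known facts.

\begin{theorem} \label{known} \cite{hk}, \cite[\S 2]{jkrs}
$(1)$ Let $F$ be a 2-knot with meridian $x$.
If $u(F) \leq k$ or $\ucw(F) \leq k$, then there are
$g_1, \dots, g_k \in \pi F$ such that
$\pi F / \ncl{[g_1, x], \dots, [g_k, x]}$ is infinite cyclic. \\
$(2)$ A surface obtained by attaching 1-handles to the unknotted 2-sphere
in $S^4$ bounds a handlebody.
\end{theorem}

Let $D$ be a broken surface diagram of a 2-knot $F$ in $\R^3$ (see \cite{cks}),
with sheets $1, \dots, n$.
At a double curve we write $o$ for the over-sheet,
and $i^-$, $i^+$ for the under-sheets on its negative and positive sides.
The group $\pi F$ has the Wirtinger presentation, with a meridian $x_i$ for each
sheet and a relation $x_{i^+} = x_o^{\pm 1} x_{i^-} x_o^{\mp 1}$
for each double curve. The sign depends on conventions and will not matter.

Let $A(D)$ be the unital ring with generators $a_{11}(i, j)$,
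$1 \leq i, j \leq n$, subject to $a_{11}(i, i) = 2$ and to
\begin{equation} \label{skein}
\begin{split}
a_{11}(i^-, j) + a_{11}(i^+, j) &= a_{11}(i^-, o) \, a_{11}(o, j), \\
a_{11}(j, i^-) + a_{11}(j, i^+) &= a_{11}(j, o) \, a_{11}(o, i^-)
\end{split}
\end{equation}
for every double curve and every sheet $j$.
This is the degree-0 homology of the differential graded algebras of
\cite[\S 2]{matsuda}, specialized at $\mu = 1$.
We work with one diagram at a time, so no invariance theorem is needed.

Let $B$ be a non-empty closed manifold, possibly disconnected,
and let $C(B)$ be the ring of continuous real functions on $B$.
A {\it family of augmentations of rank $r$} of $D$ is a unital ring homomorphism
$\varepsilon \colon A(D) \to C(B)$ such that the matrix
\[
E(b) = \Bigl( \tfrac{1}{2} \, \varepsilon(a_{11}(i, j))(b) \Bigr)_{i, j}
\]
is symmetric, positive semidefinite and of rank $r$ for every $b \in B$.
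Since the rank is constant, the spaces $V_b = \R^n / \ker E(b)$ form a vector
bundle $V$ of rank $r$ over $B$, and $E$ induces a Euclidean metric on it.
We call $V$ the {\it bundle of the family}.
The standard basis of $\R^n$ gives unit sections $v_1, \dots, v_n$ that span
every fiber, and
\begin{equation} \label{gram}
\varepsilon(a_{11}(i, j)) = 2 \langle v_i, v_j \rangle .
\end{equation}

For any Euclidean vector bundle $V$ over $B$, let $\mathrm{Aut}(V)$ be the group
of continuous fiberwise linear isometries of $V$.
A unit section $e$ determines the involution $R_e \in \mathrm{Aut}(V)$ given by
\[
R_e v = - v + 2 \langle v, e \rangle e .
\]
We have $g R_e g^{-1} = R_{g e}$ for $g \in \mathrm{Aut}(V)$.
For a homomorphism $\rho$ to $\mathrm{Aut}(V)$,
we write $\rho_b$ for the induced representation on $V_b$.

\section{Augmentations and representations}

The next proposition is a version, for families and for 2-knots, of the relation
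between augmentations and representations of classical knot groups
found by Ng and Cornwell; see \cite{cornwell}.

\begin{proposition} \label{representation}
Let $D$ be a diagram of a 2-knot $F$. \\
$(1)$ For a family of augmentations of $D$, we have
\begin{equation} \label{color}
v_{i^+} = R_{v_o} v_{i^-}
\end{equation}
at every double curve, and $x_i \mapsto R_{v_i}$ defines a homomorphism
$\pi F \to \mathrm{Aut}(V)$. \\
$(2)$ Let $V$ be a Euclidean vector bundle over $B$ with a unit section $e$.
Let $\rho \colon \pi F \to \mathrm{Aut}(V)$ be a homomorphism that sends a
meridian $x$ to $R_e$, and suppose that every $\rho_b$ is irreducible.
Then $V$ is isomorphic to the bundle of a family of augmentations of $D$.
\end{proposition}

\begin{proof}
(1) By (\ref{skein}) and (\ref{gram}), the section
$v_{i^-} + v_{i^+} - 2 \langle v_{i^-}, v_o \rangle v_o$
is orthogonal to every $v_j$. So it vanishes, which is (\ref{color}).
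It follows that $R_{v_{i^+}} = R_{v_o} R_{v_{i^-}} R_{v_o}$,
and the Wirtinger relations hold.

(2) We use the description of the knot quandle by cosets \cite{joyce}.
Let $T \cong S^2 \times S^1$ be the boundary of a tubular neighborhood of $F$.
The meridians $x$ and $x_i$ are given by paths $\delta$ and $\delta_i$ from the
base point to $T$.
Let $g_i \in \pi F$ be the class of $\delta_i$, followed by a path in $T$,
followed by $\delta^{-1}$. Then $x_i = g_i x g_i^{-1}$.
The coset $g_i \langle x \rangle$ is well defined,
because $\pi_1(T)$ is generated by the meridian.
At a double curve, $\delta_{i^+}$ is homotopic to $x_o^{\pm 1} \delta_{i^-}$
through paths ending on $T$, and hence
$g_{i^+} \langle x \rangle = x_o^{\pm 1} g_{i^-} \langle x \rangle$.

Put $v_i = \rho(g_i) e$. Since $\rho(x) e = e$, this depends only on the coset.
We have $\rho(x_i) = R_{v_i}$, and so (\ref{color}) holds.
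Therefore (\ref{gram}) defines a ring homomorphism
$\varepsilon \colon A(D) \to C(B)$.
The span of $v_1(b), \dots, v_n(b)$ is invariant under each $R_{v_i(b)}$,
so it is all of $V_b$ by irreducibility.
Thus $E(b)$ is the Gram matrix of a spanning set of $V_b$,
and the bundle of $\varepsilon$ is isomorphic to $V$.
\end{proof}

\section{Stiefel--Whitney classes}

Recall that every section of a real vector bundle with non-zero top
Stiefel--Whitney class has a zero \cite[\S 4]{milnor-stasheff}.

\begin{proof}[Proof of Theorem \ref{bound}]
Let $\rho \colon \pi F \to \mathrm{Aut}(V)$ be the homomorphism of
Proposition \ref{representation} (1).
We first observe that no $\rho_b$ has abelian image.
Otherwise the conjugate elements $R_{v_i(b)}$ would all be equal,
so the vectors $v_i(b)$ would be parallel, contrary to $r \geq 2$.

Put $x = x_1$ and $e = v_1$, and let $W$ be the orthogonal complement of $e$
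in $V$. Then $W$ has rank $r - 1$ and the same Stiefel--Whitney classes as $V$.

(1) Let $g_1, \dots, g_k \in \pi F$.
The $W$-components of $\rho(g_1) e, \dots, \rho(g_k) e$ form a section of
$W^{\oplus k}$. The top class of this bundle is $w_{r-1}(V)^k \neq 0$,
so the section vanishes at some point $b$.
Then $\rho_b(g_j) e(b) = \pm e(b)$, and $\rho_b(g_j)$ commutes with
$\rho_b(x) = R_{e(b)}$ for every $j$.
Hence $\rho_b$ factors through $\pi F / \ncl{[g_1, x], \dots, [g_k, x]}$,
and this group is not abelian.
Now Theorem \ref{known} (1) gives the assertion.

(2) Let $\mathrm{Cl}(V)$ be the bundle of Clifford algebras of $V$,
with the convention $v^2 = \langle v, v \rangle$.
For a unit vector $v$ and any vector $v'$ in a fiber of $V$,
we have $v^{-1} = v$ and $v v' v^{-1} = R_v v'$.
By (\ref{color}), the assignment $x_i \mapsto v_i$ therefore defines a
homomorphism $\widetilde{\rho}$ from $\pi F$ to the group of invertible sections
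of $\mathrm{Cl}(V)$, and $\rho(g)$ is conjugation by $\widetilde{\rho}(g)$.

Let $s_1, \dots, s_k$ be elements of the commutator subgroup of $\pi F$.
They are words of even length in the $x_i^{\pm 1}$.
So each $\widetilde{\rho}(s_j)$ is a section of the even part of
$\mathrm{Cl}(V)$, which is $\R \oplus \Lambda^2 V$ because $r = 3$.
The bundle $\Lambda^2 V \cong \Lambda^2 W \oplus W$ has top class
$w_1(V) w_2(V)$.
Hence the $\Lambda^2 V$-components of
$\widetilde{\rho}(s_1), \dots, \widetilde{\rho}(s_k)$ have a common zero $b$.
At $b$ these sections are scalars, so $\rho_b(s_j) = 1$ for every $j$.
Thus $\pi F / \ncl{s_1, \dots, s_k}$ is not abelian, and $a(F) > k$.
\end{proof}

\section{Gauge transformations}

In this section $V$ is a Euclidean vector bundle over $B$ of odd rank $r \geq 3$.
For such $r$, the group $SO(r)$ has trivial center and its adjoint
representation is irreducible.
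Let $\G \subset \mathrm{Aut}(V)$ be the subgroup of elements that are
homotopic to $1$ through fiberwise isometries.
It contains $\exp \eta$ for every section $\eta$ of the bundle $\so(V)$ of
skew-symmetric endomorphisms.
We say that a finite subset $T \subset \G$ is {\it nowhere trivial} if for each
$b \in B$ there is $g \in T$ with $g(b) \neq 1$.

\begin{proposition} \label{perfect}
Let $S, T_1, \dots, T_n$ be finite subsets of $\G$,
and suppose that each $T_k$ is nowhere trivial.
Then there is a finitely generated subgroup $P \subset \G$ containing
$S, T_1, \dots, T_n$ with the following properties. \\
$(1)$ $P = [P, P]$. \\
$(2)$ The normal closure of each $T_k$ in $P$ is $P$. \\
$(3)$ $P$ acts irreducibly on every fiber of $V$.
\end{proposition}

Choose a finite open cover $\{ U_\alpha \}$ of $B$ and orthonormal
trivializations of $V$ over open sets $U'_\alpha \supset \overline{U}_\alpha$.
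Choose continuous functions $\chi_\alpha$, supported in $U'_\alpha$ and equal to
$1$ on $U_\alpha$.
Let $e_1, \dots, e_r$ be the standard basis of $\R^r$.
For $i < j$, let $\xi_{ij} \in \so(r)$ be the standard generator of rotations in
the plane of $e_i$ and $e_j$. We use the operator norm, so that $|\xi_{ij}| = 1$.
An {\it elementary} element of $\G$ is one of the form $\exp(f \xi_{ij})$,
where $f \in C(B)$ is supported in some $U_\alpha$.
This formula, like the similar ones below, is read in the trivialization over
$U'_\alpha$ and extended by $1$.

The next two lemmas are fragmentation arguments, of the kind familiar for
homeomorphism groups \cite{epstein}.

\begin{lemma} \label{fragment}
The elementary elements generate $\G$.
\end{lemma}

\begin{proof}
The map $(t_{ij}) \mapsto \prod_{i<j} \exp(t_{ij} \xi_{ij})$, with the factors in
a fixed order, is a local diffeomorphism to $SO(r)$ at the origin.
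So there are $\delta > 0$ and continuous functions $t_{ij}(\eta)$,
defined for $|\eta| < \delta$ and vanishing at $\eta = 0$, such that
$\exp \eta = \prod \exp(t_{ij}(\eta) \xi_{ij})$.

By subdividing a homotopy to $1$, we write any element of $\G$ as a product of
elements $\exp \eta$, where $\eta$ is a section of $\so(V)$ with
$|\eta| < \delta$.
For a partition of unity $\{ \phi_\alpha \}$ subordinate to $\{ U_\alpha \}$,
we have $\exp \eta = \prod_\alpha \exp(\phi_\alpha \eta)$.
Each factor is the product of the elementary elements
$\exp(t_{ij}(\phi_\alpha \eta) \xi_{ij})$.
\end{proof}

\begin{lemma} \label{normal}
The normal closure in $\G$ of a nowhere trivial set $T$ is $\G$.
\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be the normal closure. Fix $\alpha$ and $b_0 \in U_\alpha$,
and choose $g \in T$ with $g(b_0) \neq 1$.
Since $g(b_0)$ is not central, there is $\xi \in \so(r)$ with
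$\zeta = \xi - \mathrm{Ad}(g(b_0)) \xi \neq 0$.
By irreducibility of the adjoint representation, there are
$\eta_1, \dots, \eta_d \in \so(r)$ such that the vectors
$\mathrm{Ad}(\exp \eta_l) \zeta$ form a basis of $\so(r)$.
For $q \in SO(r)$ and $t \in \R^d$, put
\[
\Psi(q, t) = \prod_{l=1}^d \exp(\eta_l) \, [\exp(t_l \xi), q] \, \exp(-\eta_l).
\]
Then $\Psi(q, 0) = 1$, and the partial derivatives of $\Psi$ in
$t_1, \dots, t_d$ at $(g(b_0), 0)$ are the basis vectors above.
By the implicit function theorem, there are a neighborhood
$U \subset U_\alpha$ of $b_0$, a number $\delta > 0$,
and a continuous map $t(b, \eta)$, defined for $b \in U$ and $|\eta| < \delta$,
such that
\[
\Psi(g(b), t(b, \eta)) = \exp \eta, \qquad t(b, 0) = 0 .
\]
Suppose that $f$ is supported in $U$ and $|f| < \delta$.
Put $f_l(b) = t_l(b, f(b) \xi_{ij})$, extended by zero,
and $h_l = \exp(\chi_\alpha \eta_l)$. Then
\[
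\exp(f \xi_{ij}) = \prod_{l=1}^d h_l \, [\exp(f_l \xi), g] \, h_l^{-1}
\in \mathcal{N};
\]
outside the support of $f$, both sides are $1$.
By compactness and a partition of unity, every function supported in $U_\alpha$
is a finite sum of such functions $f$, for various points $b_0$.
Hence $\mathcal{N}$ contains every elementary element,
and Lemma \ref{fragment} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{perfect}]
For each pair $i < j$, choose a third index $l$.
Let $A_{ij} \subset SO(r)$ be the rotation group of a regular icosahedron in the
span of $e_i, e_j, e_l$, placed so that $A_{ij}$ contains the half-turns about
these three vectors. It acts trivially on the orthogonal complement of this span,
and it is a simple group of order 60.
For $c \in A_{ij}$, choose $\eta_c \in \so(r)$ with $\exp \eta_c = c$, and put
$c_\alpha = \exp(\chi_\alpha \eta_c) \in \G$. Thus $c_\alpha = c$ on $U_\alpha$.
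Let $C$ be the finite set of all the elements $c_\alpha$,
for all $\alpha$, $i$, $j$ and $c$.

Let $h = \exp(f \xi_{ij})$ be elementary, with $f$ supported in $U_\alpha$.
Put $v = \exp(f \xi_{ij} / 2)$, and define
\[
\theta_h \colon A_{ij} \to \G, \qquad \theta_h(c) = [v, c_\alpha] .
\]
The element $\theta_h(c)$ equals $[v, c]$ on $U_\alpha$ and $1$ elsewhere. Hence
\begin{equation} \label{cocycle}
\theta_h(c c') = \theta_h(c) \cdot c_\alpha \theta_h(c') c_\alpha^{-1} .
\end{equation}
The half-turn about $e_l$ commutes with $v$, so $\theta_h$ sends it to $1$.
The half-turn about $e_i$ conjugates $v$ to $v^{-1}$,
so $\theta_h$ sends it to $v^2 = h$.

By Lemma \ref{normal}, for each $k$, each element of $C$ is a product of
conjugates in $\G$ of elements of $T_k$ and their inverses. Fix such expressions.
Let $S'$ be the union of $S$, $C$, $T_1, \dots, T_n$ and the set of conjugating
elements that occur in these expressions. This is a finite set.
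By Lemma \ref{fragment}, it lies in the subgroup generated by a finite set $H$ of
elementary elements.
Let $P$ be the group generated by the images of the maps $\theta_h$, $h \in H$.
It is finitely generated. It contains $H$, and therefore $S'$.

Let $N$ be a normal subgroup of $P$ such that the image of $C$ is central
in $P/N$.
By (\ref{cocycle}), each $\theta_h$ with $h \in H$ induces a homomorphism
$A_{ij} \to P/N$. This homomorphism kills a half-turn,
so it is trivial because $A_{ij}$ is simple. Therefore $N = P$.
Taking $N = [P, P]$ gives (1).
The normal closure of $T_k$ in $P$ contains $C$, since $S' \subset P$.
Taking it as $N$ gives (2).

Let $b \in U_\alpha$, and let $L \subset V_b = \R^r$ be a non-zero
$P$-invariant subspace. Since $C \subset P$, it is invariant under every $A_{ij}$.
Take $z \in L$ and $i$ with $\langle z, e_i \rangle \neq 0$, and let $j \neq i$.
The icosahedral group attached to the pair $\{ i, j \}$ acts irreducibly on its
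3-dimensional subspace, and for some element $c$ of this group,
$c z - z$ is a non-zero vector of that subspace.
Hence $L$ contains $e_i$ and $e_j$. As $j$ is arbitrary, this proves (3).
\end{proof}

\section{Construction of 2-knots}

We use a standard surgery construction, which goes back to Kervaire
\cite{kervaire}.
Let $Z$ be the connected sum of $N$ copies of $S^1 \times S^3$,
and let $\gamma_i^0$ be the circle $S^1 \times \{ \mathrm{pt} \}$ in the
$i$-th summand.
Let $O$ be an unknotted 2-sphere in a 4-ball in $Z$ disjoint from these circles.
The group $\Phi = \pi_1(Z \setminus O)$ is free on a meridian $x$ of $O$
and on elements $y_1, \dots, y_N$ represented by
$\gamma_1^0, \dots, \gamma_N^0$.

\begin{proposition} \label{construction}
Let $g_1, \dots, g_k \in \Phi$, and let $z_1, \dots, z_N$ be elements of
\[
\ncl{[g_1 x g_1^{-1}, x], \dots, [g_k x g_k^{-1}, x]} \subset \Phi .
\]
Let $\gamma_1, \dots, \gamma_N \subset Z \setminus O$ be disjoint embedded circles
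representing $y_1 z_1^{-1}, \dots, y_N z_N^{-1}$, with any framings.
Then surgery along these circles turns $Z$ into $S^4$,
and $O$ into a 2-knot $F$ with meridian $x$, such that
\[
\pi F = \Phi / \ncl{y_1 z_1^{-1}, \dots, y_N z_N^{-1}}, \qquad
u(F) \leq k, \qquad \ucw(F) \leq k .
\]
\end{proposition}

\begin{proof}
We use two standard facts.
First, by general position, two homotopic families of disjoint embedded circles
in a 4-manifold are related by a compactly supported ambient isotopy.
Second, surgery along $\gamma_1^0, \dots, \gamma_N^0$, with any framings,
turns $Z$ into $S^4$ and $O$ into the unknot.
The framings do not matter here, because a change of framing extends over the
exterior $S^1 \times D^3$ of $\gamma_i^0$ in $S^1 \times S^3$.

Each $z_i$ lies in $\ncl{x}$, so $\gamma_i$ is homotopic to $\gamma_i^0$ in $Z$.
Hence surgery along the $\gamma_i$ gives $S^4$.
The formula for $\pi F$ follows from van Kampen's theorem.

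Choose disjoint arcs with endpoints on $O$ that represent $g_1, \dots, g_k$
and miss all the circles $\gamma_i$ and $\gamma_i^0$.
Let $O'$ be obtained from $O$ either by attaching 1-handles along all these arcs,
or by finger moves along all these arcs.
In both cases $[g_j x g_j^{-1}, x] = 1$ in $\pi_1(Z \setminus O')$ for every $j$.
So every $z_i$ is trivial there,
and $\gamma_i$ is homotopic to $\gamma_i^0$ in $Z \setminus O'$.
Therefore some diffeomorphism of $Z$ fixes $O'$ and carries each $\gamma_i$
to $\gamma_i^0$. Give $\gamma_i^0$ the transported framing.

Surgery along the $\gamma_i$ turns $O'$ into a surface $F'$ obtained from $F$ by
$k$ 1-handles, or by $k$ finger moves.
Surgery along the $\gamma_i^0$ turns $O'$ into a surface obtained from the unknot
in the same way. A diffeomorphism of $S^4$ carries the second surface to $F'$.
In the case of 1-handles, $F'$ bounds a handlebody by Theorem \ref{known} (2),
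so $u(F) \leq k$.
In the case of finger moves, $k$ Whitney moves turn $F'$ into an embedded sphere
that bounds a 3-ball, so $\ucw(F) \leq k$.
\end{proof}

\section{Proof of Theorem \ref{main-theorem}}

\subsection{The bundle}
Write points of $S^{a-1} \subset \R^a$ as $(\tau_1, \dots, \tau_a)$,
and points of $S^{2u-1} \subset (\R^2)^u$ as $(\sigma_1, \dots, \sigma_u)$.
Let $O(2)$ act on each $\tau_j$ by the determinant, and on each $\sigma_j$ in the
standard way. The action on $S^{a-1} \times S^{2u-1}$ is free. Put
\[
B = (S^{a-1} \times S^{2u-1}) / O(2), \qquad
W = (S^{a-1} \times S^{2u-1} \times \R^2) / O(2).
\]
Thus $B$ is a Dold manifold, and $W$ is a Euclidean plane bundle over it.
Put $V = \R e \oplus W$, where $e$ is a unit section of a trivial line bundle.

The coordinates $\sigma_1, \dots, \sigma_u$ are sections of $W$
without common zero.
The coordinates $\tau_1, \dots, \tau_a$ are sections of
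$\Lambda^2 W = \so(W)$ without common zero.
The section $(\tau_2, \dots, \tau_a, \sigma_2, \dots, \sigma_u)$ of
$(\Lambda^2 W)^{\oplus (a-1)} \oplus W^{\oplus (u-1)}$ is transverse to zero.
It vanishes at exactly one point of $B$, the orbit $S^0 \times S^1$.
The top Stiefel--Whitney class is dual to the zero set of a transverse section,
so $w_1(V)^{a-1} w_2(V)^{u-1} \neq 0$. Since $a \leq u$, we obtain
\begin{equation} \label{classes}
w_2(V)^{u-1} \neq 0, \qquad (w_1(V) w_2(V))^{a-1} \neq 0 .
\end{equation}

For a section $\sigma$ of $W$, let $p(\sigma) \in \G$ be the exponential of the
skew-symmetric map
$v \mapsto \langle v, e \rangle \sigma - \langle v, \sigma \rangle e$.
It is a rotation through the angle $|\sigma|$.
Since $R_e \, p(\sigma) R_e^{-1} = p(\sigma)^{-1}$, we have
\begin{equation} \label{fourth}
[\, p(\sigma) R_e \, p(\sigma)^{-1}, R_e \,] = p(\sigma)^4 .
\end{equation}
The right-hand side is different from $1$ wherever $0 < |\sigma| \leq 1$.
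Put $p_j = p(\sigma_j)$ and $q_j = \exp \tau_j$.
The element $q_j$ is a rotation of $W$ through the angle $|\tau_j| \leq 1$.
Hence the sets
\[
T_1 = \{ p_1^4, \dots, p_u^4 \}, \qquad T_2 = \{ q_1, \dots, q_a \}
\]
are nowhere trivial.
Let $P$ be the group given by Proposition \ref{perfect} for
$S = \{ p_1, \dots, p_u \}$, $T_1$ and $T_2$.

\subsection{The 2-knot}
Extend $p_1, \dots, p_u$ to a list $p_1, \dots, p_N$ of generators of $P$.
Let $\Phi$ be as in \S 6, and define $\rho \colon \Phi \to \mathrm{Aut}(V)$ by
$\rho(x) = R_e$ and $\rho(y_i) = p_i$. Put
\[
\kappa_j = [y_j x y_j^{-1}, x], \qquad
N_1 = \ncl{\kappa_1, \dots, \kappa_u} \subset \Phi .
\]
By (\ref{fourth}), $\rho(\kappa_j) = p_j^4$ for $j \leq u$.
So $\rho(N_1) \supset P$ by Proposition \ref{perfect} (2),
and then $\rho([N_1, N_1]) \supset P$ by Proposition \ref{perfect} (1).
Since $p_j^{-4} q_j \in P$, we can choose
\[
s_j \in \kappa_j [N_1, N_1] \quad \text{with} \quad \rho(s_j) = q_j
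\qquad (1 \leq j \leq a).
\]
Put $N_2 = \ncl{s_1, \dots, s_a} \subset N_1$.
In the same way, $\rho([N_2, N_2]) \supset P$.
So we can choose $z_1, \dots, z_N$ with $\rho(z_i) = p_i$ and
\[
z_i \in s_i [N_2, N_2] \quad (i \leq m), \qquad
z_i \in [N_2, N_2] \quad (i > m).
\]
Every $z_i$ lies in $N_2$, and hence in $N_1$.
Let $F$ be the 2-knot given by Proposition \ref{construction},
with $k = u$ and $g_j = y_j$.

\subsection{The invariants}
Proposition \ref{construction} gives $u(F) \leq u$ and $\ucw(F) \leq u$.
Since $\rho(z_i) = \rho(y_i)$, the homomorphism $\rho$ descends to $\pi F$.
Its image contains $P$, so every $\rho_b$ is irreducible.
By Proposition \ref{representation} (2), $V$ is the bundle of a family of
augmentations of rank 3 of a diagram of $F$.
Theorem \ref{bound} and (\ref{classes}) now give
\[
u(F) = \ucw(F) = u, \qquad a(F) \geq a .
\]
The elements $s_1, \dots, s_a$ lie in the commutator subgroup.
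In $\pi F / \ncl{s_1, \dots, s_a}$ every $z_i$ is trivial, and hence so is every
$y_i$. This quotient is therefore cyclic, and $a(F) = a$.

It remains to compute the Alexander module.
Let $K$ be the kernel of the homomorphism $\Phi \to \Z$ with
$x \mapsto 1$ and $y_i \mapsto 0$. It contains $N_1$ and the relators
$y_i z_i^{-1}$, and its image in $\pi F$ is the commutator subgroup.
The group $K / [K, K]$ is a free module over $\Z[t^{\pm 1}]$ on the classes
$Y_i$ of the $y_i$, where $t$ acts by conjugation by $x$.
The Alexander module is its quotient by the classes of the relators.

The element $d_j = [y_j, x]$ has class $(1-t) Y_j$, and
$\kappa_j = d_j \cdot x d_j^{-1} x^{-1}$ has class $(1-t)^2 Y_j$.
Since $[N_2, N_2] \subset [N_1, N_1] \subset [K, K]$,
the class of $y_i z_i^{-1}$ is
\[
Y_i - (1-t)^2 Y_i = t (2-t) Y_i \quad (i \leq m), \qquad Y_i \quad (i > m).
\]
So the Alexander module is $(\Z[t^{\pm 1}] / (t-2))^m$.
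It is generated by $m$ elements. It is not generated by fewer,
because it maps onto $(\Z/3\Z)^m$ with $t$ acting as $2$.
Thus $m(F) = m$, and the proof of Theorem \ref{main-theorem} is complete.

\section{Examples}

We first explain why the representations above cannot be replaced by
finite quotients. Theorem \ref{main-theorem} gives 2-knots with $m(F) = 0$,
$a(F) = 1$ and $u(F)$ as large as we please,
and the following elementary observation applies to all of them.

\begin{proposition}
Let $F$ be a 2-knot with meridian $x$ and $m(F) = 0$.
Then every finite quotient $G$ of $\pi F$ is made abelian by a single relation
$[g, x] = 1$.
\end{proposition}

\begin{proof}
The commutator subgroup $G'$ of $G$ is perfect, and we may assume that it is
non-trivial.
Let $L_1, \dots, L_n$ be the maximal members among the normal subgroups of $G$
that are properly contained in $G'$.
For $i \neq j$ we have $L_i L_j = G'$.
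So an iterated commutator of the subgroups $L_j$, $j \neq i$, maps onto the
perfect group $G'/L_i$, and it follows that $G' \to \prod_i G'/L_i$ is onto.
Since $x$ normally generates $G$ and $G'/L_i$ is not abelian,
$x$ does not centralize $G'/L_i$.
Hence there is $g \in G'$ with $[g, x] \notin L_i$ for every $i$.
The normal closure of $[g, x]$ is then $G'$.
\end{proof}

Our second set of examples uses bundles of rank 5.

\begin{proof}[Proof of Theorem \ref{same-group}]
Let the group $Sp(1)$ of unit quaternions act on $\mathbb{H}$ and on
$S^{4l-1} \subset \mathbb{H}^l$ by left multiplication.
Put $B_l = S^{4l-1} / Sp(1)$ and $B = B_1 \sqcup \dots \sqcup B_n$.
Let $W$ be the bundle over $B$ whose restriction to $B_l$ is
$(S^{4l-1} \times \mathbb{H}) / Sp(1)$, and put $V = \R e \oplus W$.
Over $B_l$, the coordinates $\sigma_1, \dots, \sigma_l$ of $\mathbb{H}^l$ are
sections of $W$ without common zero. We set $\sigma_j = 0$ on $B_l$ for $j > l$.
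The section $(\sigma_2, \dots, \sigma_l)$ has exactly one zero in $B_l$,
and this zero is transverse. Hence
\begin{equation} \label{quaternion}
w_4(V|_{B_l})^{l-1} \neq 0 .
\end{equation}
For $q \in Sp(1)$, right multiplication by $\overline{q}$ on $W$, together with
the identity on $\R e$, defines an element $\lambda(q) \in \G$.
The map $\lambda$ is an injective homomorphism on each fiber,
and its image commutes with $R_e$.

Fix $q \in Sp(1)$ with $q \, \mathbf{i} \, q^{-1} = \mathbf{j}$.
With $p(\sigma)$ defined as in \S 7, define elements of $\G$ for
$1 \leq j \leq k \leq n$ by
\[
\beta_k =
\begin{cases}
1 & \text{on } B_l, \ l \leq k, \\
\lambda(\mathbf{i}) & \text{on } B_l, \ l > k,
\end{cases}
\qquad
p_{kj} =
\begin{cases}
p(\sigma_j) & \text{on } B_l, \ l \leq k, \\
\lambda(q) & \text{on } B_l, \ l > k.
\end{cases}
\]
Let $T_k$ consist of the elements
$[\, p_{kj} R_e \beta_k p_{kj}^{-1}, R_e \beta_k \,]$ for $1 \leq j \leq k$.
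On $B_l$ with $l \leq k$, they are the elements $p(\sigma_j)^4$,
by (\ref{fourth}).
On $B_l$ with $l > k$, each of them is
$\lambda([\mathbf{j}, \mathbf{i}]) = \lambda(-1)$.
So $T_k$ is nowhere trivial.
Let $P$ be the group given by Proposition \ref{perfect} for $T_1, \dots, T_n$
and the set $S$ of all $\beta_k$ and $p_{kj}$.

Choose a list of $N$ generators of $P$ that includes the elements of $S$.
Define $\rho \colon \Phi \to \mathrm{Aut}(V)$ by sending $x$ to $R_e$
and $y_1, \dots, y_N$ to these generators.
Let $h_k$ and $g_{kj}$ be members of $\{ y_1, \dots, y_N \}$ with
$\rho(h_k) = \beta_k$ and $\rho(g_{kj}) = p_{kj}$. Put
\[
N_k = \ncl{\, [g_{kj} \, x h_k \, g_{kj}^{-1}, \, x h_k] : 1 \leq j \leq k \,}
\subset \Phi .
\]
Then $\rho(N_k) \supset P$ for every $k$.
The iterated commutator $[\cdots [[N_1, N_2], N_3], \dots, N_n]$ lies in every
$N_k$, and its image contains $P$ because $P$ is perfect.
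So we can choose $z_i \in N_1 \cap \dots \cap N_n$ with $\rho(z_i) = \rho(y_i)$.
Then $\rho$ descends to
\[
G = \Phi / \ncl{y_1 z_1^{-1}, \dots, y_N z_N^{-1}} .
\]

Let $Z^+$ be obtained from $Z$ by surgery on $O$.
It is the boundary of a 5-ball with $N + 1$ 1-handles, its fundamental group is
$\Phi$, and $Z \setminus O$ is the complement of a circle in $Z^+$.
Choose disjoint framed circles $\gamma_i \subset Z^+$ representing
$y_i z_i^{-1}$, and let $M$ be the result of surgery along them.

The automorphism $\varphi_k$ of $\Phi$ that sends $x$ to $x h_k$ and fixes every
$y_i$ is induced by a slide of a 1-handle.
We write $\varphi_k$ also for the resulting diffeomorphism of $Z^+$.
After a small isotopy, the framed circles $\varphi_k^{-1}(\gamma_i)$ lie in
$Z \setminus O$. They represent the elements $y_i \, \varphi_k^{-1}(z_i)^{-1}$, and
\[
\varphi_k^{-1}(z_i) \in \varphi_k^{-1}(N_k)
= \ncl{\, [g_{kj} x g_{kj}^{-1}, x] : 1 \leq j \leq k \,} .
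\]
Applied to these circles, Proposition \ref{construction} gives a 2-knot $F_k$
with $u(F_k) \leq k$ and $\ucw(F_k) \leq k$.
The manifold $M(F_k)$ is obtained from $Z^+$ by surgery along the circles
$\varphi_k^{-1}(\gamma_i)$, so it is diffeomorphic to $M$.

Finally, $\varphi_k$ induces an isomorphism $\pi F_k \to G$
that sends the meridian to $x h_k$. Over $B_k$ we have $\rho(x h_k) = R_e$,
and every $\rho_b$ is irreducible by Proposition \ref{perfect} (3).
By Proposition \ref{representation} (2), $V|_{B_k}$ is the bundle of a family of
augmentations of rank 5 of a diagram of $F_k$.
Theorem \ref{bound} (1) and (\ref{quaternion}) show that
$u(F_k) \geq k$ and $\ucw(F_k) \geq k$.
\end{proof}

\end{document}
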